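\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\def\T{{\mathbb T}}
\def\P{\mathbf P}
\def\E{\mathbf E}
\def\FIID{\mathsf{FIID}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Infinite clusters of equal uniform labels\\ from random minima and maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mester's theorem that $\T_3$ has a factor of i.i.d.\ labeling with uniform marginals on $[0,1]$ in which equal labels span infinite clusters. In our construction a label is the minimum or the maximum of two neighboring labels, as decided by a fair coin. All the clusters are infinite.
\end{abstract}

\section{Introduction}

This note gives a new solution to Question 5.6 of Gaboriau's ICM survey \cite{Gab}. A random labeling $\Theta$ of the vertices of a graph is a {\it factor of i.i.d.}\ ($\FIID$) if $\Theta=f(\omega)$, where $\omega$ assigns independent uniform $[0,1]$ variables to the vertices and $f$ is measurable and equivariant. On the $3$-regular tree $\T_3$ we require equivariance under all automorphisms, and on a general Cayley graph under the group. The {\it clusters} of $\Theta$ are the components of the graph that keeps only the edges with equally labeled endpoints.

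The question was whether an $\FIID$ with uniform marginals must have finite clusters. Mester \cite{Mester} showed that it need not.

\begin{theorem}[Mester]\label{t.main}
The tree $\T_3$ has an $\FIID$ labeling $\Theta$ such that each $\Theta(v)$ is uniform on $[0,1]$ and almost surely every cluster is infinite.
\end{theorem}

This is the main theorem of \cite{Mester}, in the stronger form given by the second construction there. Our proof is self-contained. The extension to nonamenable Cayley graphs noted in \cite{Mester} also follows, see Section~\ref{s.Cayley}.

The only earlier proofs we know are the two in \cite{Mester}. They produce the label one bit at a time, along an infinite nested sequence of partitions. Each partition is adapted to the clusters of the previous bits, and one has to ensure at every stage that enough branching survives for the next. This is delicate because the limiting clusters must be hyperfinite, by a theorem of Chifan and Ioana \cite{CI}; see \cite{CMP} for recent work on this side of the problem. Here the graph is prepared once, before any label is chosen. The labels then solve a single recursion, which makes the clusters infinite automatically. The existence of a solution comes down to the fact that the iterates of $q\mapsto q-q^2$ on $[0,1]$ tend to $0$.

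The recursion is known. The binary tree with fair random AND/OR gates was analyzed by Pemantle and Ward \cite{PW}. Martin and Stasi\'nski \cite{MS} studied related minimax recursions, including ones that preserve the uniform distribution, and the question of when the value at the root forgets the values at distant leaves. This property is called endogeny, and testing it by comparing two copies is the bivariate uniqueness method of Aldous and Bandyopadhyay \cite{AB}. Our Lemma~\ref{l.minmax} belongs to this circle of results, and we claim no novelty for it, although we prove it in full. Contracting Voronoi cells to raise the degree of a tree (Lemma~\ref{l.cells}) is the first step of \cite{Mester}. What we add is the observation that this recursion answers Gaboriau's question and replaces the whole multi-scale construction.

We end with a convention on randomness. By splitting binary digits, we may give each vertex infinitely many independent uniform variables. A variable not used before is called {\it fresh}. The classes of an $\FIID$ partition into finite sets get fresh variables by adding those of their vertices mod $1$. Half-edges get them as well: each vertex ranks its neighbors by their fresh variables and deals out further ones of its own in that order. Comparing the two halves of each edge, we can orient the edges by independent fair coins. All these rules are equivariant, and we ignore the null event of ties.

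\section{Voronoi cells and binary subtrees}\label{s.cells}

All trees below are locally finite, and $B(v,r)$ is the ball of radius $r$ around $v$. Given a nonempty vertex set $A$, let each vertex outside $A$ point to a neighbor that is closer to $A$, choosing the one with the least fresh variable. The pointers lead from any vertex $v$ to a nearest element of $A$, which we call $\pi_A(v)$. The fibers of $\pi_A$ are connected. They are the {\it Voronoi cells} of $A$.

\begin{lemma}\label{l.cells}
A tree $T$ with all degrees at least $3$ has an $\FIID$ partition into finite connected cells whose contraction gives a tree $T'$ with all degrees at least $12$.
\end{lemma}

\begin{proof}
We build a vertex set $S$ in rounds $1,2,\dots$, with fresh variables in each round. A vertex $v$ is a candidate in a round if its variable is the largest in $B(v,4)$. A candidate joins $S$ unless some vertex of $B(v,4)$ joined earlier. Distinct elements of $S$ are then at distance at least $5$. Almost surely every vertex is a candidate in some round, so it is within distance $4$ of $S$.

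Hence the Voronoi cell of $s\in S$ contains $B(s,2)$ and is contained in $B(s,4)$. It is a subtree with a finite number $m\ge 10$ of vertices, so at least $3m-2(m-1)\ge 12$ edges leave it. These lead to different cells, since $T$ has no cycles.
\end{proof}

\begin{lemma}\label{l.binary}
Let $T'$ be a tree with all degrees at least $12$, and orient its edges by independent fair coins. Let $W_0$ be the set of all vertices, and let $W_{n+1}$ be the set of vertices with at least two out-neighbors in $W_n$. Then every vertex of $W:=\bigcap_n W_n$ has at least two out-neighbors in $W$, and almost surely $W\neq\emptyset$.
\end{lemma}

\begin{proof}
The first claim holds because the sets $W_n$ decrease and the degrees are finite.

For the second, fix a rooted subtree of $T'$ in which every vertex has exactly $11$ successors. Call all its vertices $0$-good. Call a vertex $(n+1)$-good if at least two of its successors are $n$-good out-neighbors of it. An $n$-good vertex lies in $W_n$. The probability $p_n$ of being $n$-good satisfies $p_0=1$ and $p_{n+1}=\P\big(\mathrm{Bin}(11,p_n/2)\ge2\big)$. If $p_n\ge 1/2$, then
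\[
p_{n+1}\ \ge\ \P\big(\mathrm{Bin}(11,\tfrac14)\ge2\big)\ =\ 1-\tfrac72\left(\tfrac34\right)^{10}\ >\ \tfrac12 .
\]
The events of being $n$-good decrease in $n$, so a given vertex is $n$-good for all $n$ with probability at least $1/2$. Take infinitely many vertices, none of which descends from another. Their events are independent, so almost surely one of them lies in $W$.
\end{proof}

\section{Overview: the free group}\label{s.overview}

The idea is clearest on the standard Cayley graph of the free group $\langle a,b\rangle$, where Section~\ref{s.cells} is not needed. Let each vertex $x$ toss a coin to choose a {\it gate} $g_x\in\{\min,\max\}$, and look for labels with
\[
\theta(x)=g_x\big(\theta(xa),\theta(xb)\big).
\]
In any solution, $x$ has the same label as $xa$ or $xb$. That vertex in turn shares its label with one further on, and so on. Thus all clusters are infinite.

To find a solution, start from i.i.d.\ uniform labels and apply the right-hand side repeatedly, always with the same gates. The marginals stay uniform. After $n$ steps the label of $x$ is a copy of an initial label at distance $n$, so it changes at every step. We will see that the labels nevertheless converge. Thus Lemma~\ref{l.minmax} below answers Gaboriau's question by itself. The only purpose of Section~\ref{s.cells} is to provide a substitute for $xa$ and $xb$ on $\T_3$.

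\section{Random minima and maxima}\label{s.minmax}

Let $W$ be a countable set in which every element $w$ has two {\it children} $w_0,w_1\in W$. Assume that the descendants of each $w$ form a binary tree, meaning that the elements $w,w_0,w_1,w_{00},w_{01},\dots$ are all distinct. For $w\in W$, let $g_w$ be $\min$ or $\max$ with probability $1/2$ each, and let $U_w$ be uniform on $[0,1]$, all independently. Define
\begin{equation}\label{e.rec}
X_0(w):=U_w,\qquad X_{n+1}(w):=g_w\big(X_n(w_0),X_n(w_1)\big),
\end{equation}
and put $\theta(w):=\limsup_{j\to\infty}X_{2^j}(w)$.

\begin{lemma}\label{l.minmax}
Each $\theta(w)$ is uniform on $[0,1]$, and almost surely $\theta(w)\in\{\theta(w_0),\theta(w_1)\}$ for all $w\in W$.
\end{lemma}

\begin{proof}
Since descendants form binary trees, the law of the sequence $(X_n(w))_{n\ge0}$ does not depend on $w$. For the same reason, the gate $g_w$ and the sequences at $w_0$ and at $w_1$ are independent.

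Fix $t\in[0,1]$. If $X_n(w_0)$ and $X_n(w_1)$ are uniform, then
\[
\P\big(X_{n+1}(w)\le t\big)=\tfrac12\,t^2+\tfrac12\big(1-(1-t)^2\big)=t .
\]
By induction, every $X_n(w)$ is uniform.

Now fix also $k\ge1$, write $Y_n:=X_{n+k}$, and note that $Y_n$ obeys the same recursion with the same gates. Let
\[
q_n:=\P\big(X_n(w)\le t<Y_n(w)\big).
\]
As $X_n(w)$ and $Y_n(w)$ are uniform, both are at most $t$ with probability $t-q_n$, and both exceed $t$ with probability $1-t-q_n$. The remaining event $Y_n(w)\le t<X_n(w)$ has probability $q_n$.

Consider the event $X_{n+1}(w)\le t<Y_{n+1}(w)$. If $g_w=\max$, it says that both children have $X_n\le t$, but not both have $X_n,Y_n\le t$. If $g_w=\min$, it says that both children have $Y_n>t$, but not both have $X_n,Y_n>t$. Therefore
\[
q_{n+1}=\tfrac12\Big(t^2-(t-q_n)^2\Big)+\tfrac12\Big((1-t)^2-(1-t-q_n)^2\Big)=q_n-q_n^2 .
\]
Since $q-q^2\le q/(1+q)$ for $q\ge0$, induction gives $q_n\le 1/(n+1)$, whatever $t$ and $k$ are. So each $t$ lies between $X_n(w)$ and $X_{n+k}(w)$ with probability at most $2/(n+1)$. Integrating over $t$, we get
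\[
\E\,\big|X_n(w)-X_{n+k}(w)\big|\le\frac{2}{n+1}\qquad\mbox{for all } n\ge0,\ k\ge1 .
\]

Thus $X_n(w)$ converges in $L^1$. The bound is summable along $n=2^j$, so this subsequence also converges almost surely, and the limit is $\theta(w)$. In particular $\theta(w)$ is uniform. As $\min$ and $\max$ are Lipschitz, we can pass to the $L^1$ limit in \eqref{e.rec}. This gives $\theta(w)=g_w\big(\theta(w_0),\theta(w_1)\big)$ almost surely, for each of the countably many $w$.
\end{proof}

\section{The main construction}\label{s.main}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $T$ be $\T_3$, or any other tree with all degrees at least $3$. Form the tree of cells $T'$ by Lemma~\ref{l.cells}, and write $c(v)$ for the cell of a vertex $v$ of $T$. Orient $T'$ and take $W$ as in Lemma~\ref{l.binary}, and form the map $\pi_W$ on $T'$. As the children of $w\in W$, take its two out-neighbors in $W$ with the least fresh variables. A directed path in an oriented tree cannot backtrack, so different directed paths from $w$ end at different vertices. Hence the descendants of $w$ form a binary tree.

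Condition on all these choices. Using fresh variables for the $g_w$ and $U_w$, construct $\theta$ on $W$ as in Section~\ref{s.minmax}, and set
\[
\Theta(v):=\theta\big(\pi_W(c(v))\big).
\]
Every step is measurable and commutes with isomorphisms of trees, so $\Theta$ is an $\FIID$. The conditioning fixes the cell $\pi_W(c(v))$. By Lemma~\ref{l.minmax}, $\Theta(v)$ is therefore conditionally uniform, and hence uniform.

The labeling $\Theta$ is constant on each cell, and all cells on the pointer path from $c(v)$ to $\pi_W(c(v))$ carry the label $\Theta(v)$. By Lemma~\ref{l.minmax}, we can continue from there forever, always moving to a child with the same label. The union of the cells visited is an infinite connected subset of $T$ that contains $v$, and $\Theta$ is constant on it.
\end{proof}

\section{Other Cayley graphs}\label{s.Cayley}

As in \cite{Mester}, the passage to other graphs uses a result of Gaboriau and Lyons \cite[Proposition 9 of the arXiv version]{GL}: every Cayley graph of a finitely generated nonamenable group has an $\FIID$ spanning forest in which every tree has infinitely many ends.

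\begin{corollary}
Theorem~\ref{t.main} holds on every Cayley graph of a finitely generated nonamenable group.
\end{corollary}

\begin{proof}
In each tree of this forest, let $A$ be the nonempty set of vertices whose removal leaves at least three infinite components. Form the Voronoi cells of $A$ within that tree. Let every vertex $v$ send unit mass to $\pi_A(v)$. By the Mass Transport Principle \cite[Chapter 8]{LP}, the expected mass received by a vertex equals the expected mass it sends, which is $1$. So all cells are finite almost surely.

At least three edges of the tree leave any finite connected set that meets $A$. Contracting the cells therefore gives locally finite trees with all degrees at least $3$. Run the construction of Section~\ref{s.main} on each of these with fresh variables, and give every vertex the label of its cell.
\end{proof}

Nonamenability is not necessary. The argument of Section~\ref{s.overview} only needs two generators $a,b$ such that distinct words in $a$ and $b$, without inverses, represent distinct elements. It applies, for example, to the solvable group generated by the maps $x\mapsto 2x$ and $x\mapsto 2x+1$ of the real line.

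\end{document}
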